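\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HN}{\mathcal H^{\widehat{\mathfrak{gl}}_N}}
\newenvironment{pf}{\par\noindent{\bf Proof}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{\Large\bf Quantizing the discrete Schlesinger system:\\ The Lax formalism and the affine Laumon solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasegawa found a Lax form for the quantized discrete Painlev\'e VI equation. We give a quantized Lax formalism for $N\times N$ difference systems with $n$ zeros and $n$ poles, for all $N\ge2$ and $n\ge1$ and for all $2n$ elementary deformations. The deformations are birational and commute. We solve them simultaneously by the affine Laumon function of a linear quiver. The case $n=2$ proves, for every $N$, the conjecture of Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada on the non-stationary $\widehat{\mathfrak{gl}}_N$ difference equation.
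\end{abstract}

\section{Introduction}

The discrete Painlev\'e VI equation of Jimbo and Sakai \cite{JS} describes a deformation of a $2\times2$ linear difference system. Its quantization $\widehat{qP_{VI}}$ was obtained by Hasegawa \cite{H1} from the affine Weyl group of type $D_5^{(1)}$. In the conventions of \cite{A1} it is the following system for variables with $FG=q^{-1}GF$, where bars denote time shifts:
\[
\overline FF=qb_7b_8\frac{(G+b_5)(G+b_6)}{(G+b_7)(G+b_8)},\qquad
G\underline G=qb_3b_4\frac{(F+b_1)(F+b_2)}{(F+b_3)(F+b_4)}.
\]
The main theorem of \cite{H2} writes $\widehat{qP_{VI}}$ as a quantized Schlesinger equation for a product of four $2\times2$ local Lax matrices. That paper also treats longer products, still in rank two and for one time direction. Quantizations of other systems by Weyl groups or cluster mutations are found in \cite{Ku,BGM,Bob}.

Awata et al.\ identified the Schr\"odinger form of $\widehat{qP_{VI}}$ with Shakirov's non-stationary equation \cite{A1}, and solved it by the affine Laumon function of rank two \cite{A2}. In \cite{A3} they introduced a Hamiltonian $\HN$ of rank $N$ and conjectured that it fixes the affine Laumon function of rank $N$. For $N\ge3$ the evidence there consists of low order computations and the differential limit. The analogous conjecture without mass parameters, for the affine Toda system, was recently proved by Di Francesco and Kedem \cite{DK}.

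The purpose of this paper is to construct the Lax formalism, and to solve the resulting dynamics, for any rank $N$ and any number $n$ of poles.
\begin{itemize}
\item Each of the $2n$ elementary deformations has an explicit quantum Hamiltonian. It acts birationally and satisfies a quantized Schlesinger equation (Theorem \ref{thm:lax}).
\item One explicit operator, made of affine Laumon functions, transforms all these Hamiltonians into operators that permute and rescale monomials. This gives the general formal solution and the commutativity of the flows (Theorem \ref{thm:sol}).
\item For $n=2$ one of the composite flows is $\HN$, which for $N=2$ is $\widehat{qP_{VI}}$. The conjecture of \cite{A3} holds for all $N$ (Theorem \ref{thm:conj}).
\end{itemize}

As in \cite{H2,FV}, the dynamics is built from exchanges of neighbouring local Lax matrices. For the solution we regard the bifundamental Nekrasov factor as a matrix, as Negu\c t does with the Ext operator \cite{N}, and move raising and lowering operators through it. This follows the pattern of the derivation of the $q$-KZ equation in \cite{FR}. The one external identity needed is Kajihara's Euler transformation \cite{Ka}, whose relation to Laumon spaces is known from \cite{OS}. The decisive step is a limiting form of it, which turns the raising operators into the lowering ones and rotates the parameters: relations (\ref{r3}) and (\ref{r4}) below.

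\section{Review of the discrete Schlesinger equation}

Consider $\mathcal Y(pz)=\cL(z)\mathcal Y(z)$ with a rational $N\times N$ matrix $\cL$. A rational gauge transformation $\mathcal Y'=B\mathcal Y$ does not change the ratio of two fundamental solutions, so it preserves the connection matrix. The new coefficient is given by the {\sl discrete Schlesinger equation}
\begin{equation}\cL'(z)B(z)=B(pz)\cL(z).\label{classical}\end{equation}
For a family $Z=(Z_i)_{i\in{\bf Z}/N}$ put
\[
\Lambda(z)=\sum_{i<N}E_{i,i+1}+zE_{N,1},\qquad {\bf Z}(z)=\diag(Z_i)\Lambda(z),
\]
and use bold letters in the same way for other families. We take
\begin{equation}
\cL(z)=W(1-{\bf Y}^{n+})\cdots(1-{\bf Y}^{1+})(1-{\bf Y}^{1-})^{-1}\cdots(1-{\bf Y}^{n-})^{-1}\label{Lax}
\end{equation}
with $W$ diagonal. Since $\det(1-{\bf Z})=1-zZ_1\cdots Z_N$, the determinant of $\cL$ has $n$ zeros and $n$ poles. There are $2Nn+N$ parameters. This is also the dimension of the space of rational matrices with $n$ simple poles and residues of rank one, upper triangular at $0$ and lower triangular at $\infty$.

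An elementary deformation moves one zero or one pole. It is obtained by carrying the corresponding factor once around the product through successive refactorizations (cf.\ \cite{KNY,Bo}). We shall quantize this procedure.

\medskip\noindent{\bf Notation.}
Fix $N\ge2$ and $n\ge1$. The ground field is ${\bf F}={\bf Q}(q,p,w^s_i)$, with independent variables $w^s_i$ ($0\le s\le n$, $1\le i\le N$). We extend the index by $w^s_{i+N}=p^{-1}w^s_i$. The involution of $\bf F$ that inverts $q$, $p$ and all $w^s_i$ is written $*$.

We put $(a)_k=(a;q)_k$ and $\vp(a)=(a;q)_\infty$. The latter is read as a formal power series, except that $\vp(a)/\vp(aq^k)$ means $(a)_k$. Multi-indices $k\in{\bf Z}^N$ are extended periodically, and $\alpha_i$ are the unit vectors. Families are multiplied componentwise, and $a_+=(a_{i+1})_i$. For a family $a$, the symbols $a^k$, $(q)_k$ and $\vp(a)$ denote products over $i=1,\dots,N$. Finally
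\[
\br kl=\sum_{i=1}^Nk_i(l_i-l_{i-1}),\qquad \br ij:=\br{\alpha_i}{\alpha_j}=\delta_{ij}-\delta_{i-1,j},
\]
with Kronecker symbols modulo $N$. Note that $\br{i+1}j=-\br ji$.

\section{The quantized local Lax matrices}

A {\sl family of type} $-$ is a family $(Z_i)_{i\in{\bf Z}/N}$ of commuting invertible elements. A {\sl family of type} $+$ satisfies instead $Z_iZ_j=q^{\br ij-\br ji}Z_jZ_i$. The type is part of the data, since the two conditions coincide for $N=2$. The {\sl local Lax matrix} of a family of type $\pm$ is $L(Z)=(1-{\bf Z})^{\pm1}$. A {\sl chain} is a sequence $Z^1,Z^2,\dots$ of such families with
\begin{equation}Z^a_iZ^b_j=q^{\br ij}Z^b_jZ^a_i\qquad(a<b).\label{chain}\end{equation}

For $\zeta$ of type $+$, define ordered monomials by $\zeta^{(\alpha_i)}=\zeta_i$ and $\zeta^{(k)}\zeta^{(l)}=q^{\br kl}\zeta^{(k+l)}$. For $\zeta$ of type $+$ and $-$ respectively, put
\[
\Phi^+(\zeta)=\sum_{k\ge0}c_k\zeta^{(k)},\quad c_k=\prod_i\frac{(-1)^{k_i}q^{k_i(k_i-1)/2}}{(q)_{k_i}},\qquad
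\Phi^-(\zeta)=\frac1{\vp(\zeta)}=\sum_{k\ge0}\frac{\zeta^k}{(q)_k}.
\]

\begin{prop}\label{prop:ex}
Let $Y,Z$ be consecutive members of a chain, of types $\epsilon,\epsilon'=\pm1$, not both $-$. Put
\[\zeta_i=Z_iY_i^{-1},\qquad \widehat Z_i=q^{-1}\zeta_{i+\epsilon}Y_i.\]
Then $\zeta$ has type $\epsilon\epsilon'$ and commutes with the other members. Replacing $(Y,Z)$ by $(\widehat Z,Y)$, with $\widehat Z$ of type $\epsilon'$, gives a chain again. The series $S=\Phi^{\epsilon\epsilon'}(\zeta)$ satisfies
\begin{equation}S\,L(Y)L(Z)\,S^{-1}=L(\widehat Z)L(Y).\label{exchange}\end{equation}
\end{prop}

\begin{pf}
From (\ref{chain}) we get $Y_i\zeta_j=q^{\br ji}\zeta_jY_i$ if $\epsilon=+$, and $Y_i\zeta_j=q^{\br ij}\zeta_jY_i$ if $\epsilon=-$. The assertions on types and chains follow by adding exponents and using $\br{i+1}j=-\br ji$. We prove (\ref{exchange}).

{\sl Types $(+,-)$.} From $\vp(a)=(1-a)\vp(qa)$ we have $SY_iS^{-1}=(1-\zeta_i)^{-1}Y_i(1-\zeta_{i+1})$. With $D=\diag(\zeta_i)$ we have ${\bf Z}=D{\bf Y}$ and $\widehat{\bf Z}={\bf Y}D$. So (\ref{exchange}) reads
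\begin{equation}(1-D)^{-1}(1-{\bf Y})(1-D{\bf Y})^{-1}(1-D)=(1-{\bf Y}D)^{-1}(1-{\bf Y}).\label{ring}\end{equation}
Both sides equal $1-(1-{\bf Y}D)^{-1}{\bf Y}(1-D)$.

{\sl Types $(-,+)$.} With $D=\diag(q^{-1}\zeta_{i-1})$ we have ${\bf Z}={\bf Y}D$, $\widehat{\bf Z}=D{\bf Y}$ and $S{\bf Y}S^{-1}=(1-D){\bf Y}(1-D)^{-1}$. The claim follows by inverting (\ref{ring}).

{\sl Types $(+,+)$.} The element $Y_iZ_{i+1}=\widehat Z_iY_{i+1}$ commutes with $\zeta$. It remains to show $S(1+\zeta_i)Y_i=Y_i(1+\zeta_{i+1})S$. We have
\[Y_i\zeta^{(k)}=q^{k_i-k_{i+1}}\zeta^{(k)}Y_i,\qquad c_{k-\alpha_i}=-q^{1-k_i}(1-q^{k_i})c_k.\]
Hence on both sides the coefficient of $\zeta^{(k)}Y_i$ is $c_k(1-q^{-k_{i+1}}+q^{k_i-k_{i+1}})$.
\end{pf}

\begin{lem}\label{lem:rat}
If the $\zeta_i$ are monomials of a quantum torus, conjugation by $\Phi^\pm(\zeta)$ is an automorphism of its skew field of fractions.
\end{lem}

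\begin{pf}
Conjugation by a monomial rescales the $\zeta_i$ by powers of $q$. Let $S_i$ be $S=\Phi^\pm(\zeta)$ with $\zeta_i$ replaced by $q\zeta_i$. It suffices to show that $S_iS^{-1}$ and $S^{-1}S_i$ are rational. For $\Phi^-$ both equal $1-\zeta_i$. For $\Phi^+$ the recursion for $c_k$ gives
\[S_i=S+\zeta_iS_{i-1}=S+S_{i+1}\zeta_i.\]
Iterate either relation $N$ times and solve for $S_i$.
\end{pf}

\noindent{\bf Remark.} These local exchanges are variants of known ones. For unlike types, (\ref{exchange}) corresponds to the exchange dynamics of \cite{H2,FV}. For like types it is a quantized geometric $R$-matrix, cf.\ \cite{ILP}. The series $\Phi^+$ is the normal ordered block of \cite{A3}.

\section{The discrete time dynamics}

Take variables $x^s_i$ ($1\le s\le n$, $i\in{\bf Z}/N$) with Euler operators $\vt^s_i$, acting on $\mathcal V={\bf F}[[x]][x^{-1}]$. We call $s$ the {\sl node} and set $\vt^0=0$. Let $\bf K$ be the skew field generated over $\bf F$ by the $x^s_i$ and $q^{\vt^s_i}$. The conjugations below make sense in the skew field of iterated Laurent series in $x$ over ${\bf F}(q^\vt)$, which contains $\bf K$. Put
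\begin{gather*}
\xi^s_i=w^s_iq^{\vt^s_i-\vt^s_{i-1}},\qquad y^s_i=x^s_ix^{s+1}_i\cdots x^n_i/w^n_i,\\
Y^{s+}_i=y^s_i\xi^s_i,\qquad Y^{s-}_i=q^{-1}y^s_i\xi^{s-1}_{i+1},\qquad W=\diag(1/\xi^n_i).
\end{gather*}
Since $\xi^s_ix^s_j=q^{\br ij}x^s_j\xi^s_i$, the family $Y^{s\pm}$ has type $\pm$, and
\[Y^{n+},\dots,Y^{1+},Y^{1-},\dots,Y^{n-}\]
is a chain. The {\sl quantized Lax matrix} $\cL(z)$ is (\ref{Lax}) with these entries.

Fix $j$ with $1\le j\le n$. Let $\sigma_j$ be the substitution $x^s_i\mapsto x^s_{i+1}$ for $s\ge j$. Let $\sigma_jw$ be obtained from $w$ by replacing $w^s_i$ with $w^s_{i-1}$ for $s\ge j$. A prime on an operator means that it is formed with the parameters $\sigma_jw$. Define
\begin{gather*}
K_s=q^{\br{\vt^s}{\vt^s}}(w^s/w^s_+)^{\vt^s},\qquad C_j=\frac{\vp(w^{j-1}_+/w^j)}{\vp(\xi^{j-1}_+/\xi^j)},\\
h_j^+=\sigma_jK_j^{-1}C_j,\qquad h_j^-=\sigma_jK_{j-1}^{-1}C_j.
\end{gather*}
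The operators $h_j^\pm$ send monomials to multiples of monomials. At each node we have
\begin{equation}Kx^kK^{-1}=\xi_+^{-k}x^k\xi^k,\qquad K^{-1}x_iK=\xi_i^{-1}x_i\xi_{i+1}.\label{Kx}\end{equation}

For $s<j$ put
\[\rho^{s+}=qx^s\cdots x^{j-1}\xi^s/\xi^j,\qquad \rho^{s-}=x^s\cdots x^{j-1}\xi^{s-1}_+/\xi^j.\]
For $s>j$ define recursively, starting from $\zeta^{j+}_i=q$,
\begin{equation}\zeta^{s-}_i=\zeta^{(s-1)+}_{i+1}x^{s-1}_i,\qquad \zeta^{s+}_i=\zeta^{s-}_i\xi^{s-1}_i/\xi^s_i.\label{zeta}\end{equation}
The families $\rho^{s\pm}$ and $\zeta^{s\pm}$ will arise from Proposition \ref{prop:ex}, and so have type $\pm$. Set
\begin{align*}
P_j&=\Phi^-(\rho^{(j-1)-})\cdots\Phi^-(\rho^{1-})\,\Phi^+(\rho^{1+})\cdots\Phi^+(\rho^{(j-1)+}),\\
Q_j&=\underbrace{\Phi^-(\zeta^{(j+1)-})\cdots\Phi^-(\zeta^{n-})}_{Q_j^-}\ \underbrace{\Phi^+(\zeta^{n+})\cdots\Phi^+(\zeta^{(j+1)+})}_{Q_j^+}.
\end{align*}

To pass from zeros to poles we use $*$, applied to matrix elements in the monomial basis. Thus $x^*=x$ and $\xi^*=\xi^{-1}$. We also need the diagonal operator
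\[
\Gamma=\prod_{s=1}^nq^{\br{\vt^{s-1}-\vt^s}{\vt^s}}(v^s)^{\vt^s},\qquad
v^s=\frac{w^{s+1}w^s_+}{w^sw^{s-1}_+}\ \ (s<n),\qquad v^n=\frac{qw^n}{w^{n-1}_+}.
\]
The {\sl Hamiltonians} are
\begin{equation}\cH_j^+=(Q_j')^{-1}h_j^+P_j,\qquad \cH_j^-=(\Gamma')^{-1}(\cH_j^+)^*\,\Gamma.\label{Ham}\end{equation}

\begin{lem}\label{lem:dual}
We have
\[\Gamma^{-1}(Y^{s\pm}_i)^*\Gamma=q^{\vt^n_i}Y^{s\mp}_iq^{-\vt^n_{i+1}},\qquad(\Gamma')^{-1}(h_j^+)^*\Gamma=h_j^-.\]
\end{lem}

\begin{pf}
Multiplying a monomial by $x^s_i\cdots x^n_i$ multiplies its eigenvalue under $\Gamma$ by the value of $(w^n_i)^2q^{\vt^n_{i+1}-\vt^n_i}/(\xi^s_i\xi^{s-1}_{i+1})$ on the original monomial. This gives the first formula.

For the second, take a monomial of degrees $\theta,\eta$ at the nodes $j-1,j$. Put
\[r_i=\theta_{i+1}-\theta_i-\eta_i+\eta_{i-1},\qquad t=\sum_i(\theta_{i+1}-\theta_i)(\eta_i-\eta_{i-1}).\]
On this monomial $C_j=\prod_i(w^{j-1}_{i+1}/w^j_i)_{r_i}$. Since $\sum r_i=0$, we get
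\[
\frac{C_j^*}{C_j}=\Big(\frac{w^j}{w^{j-1}_+}\Big)^rq^{t-\br\theta\theta-\br\eta\eta},\qquad
\frac{\Gamma}{\sigma_j^{-1}\Gamma'\sigma_j}=q^{-t}\prod_i\Big(\frac{w^j_i}{w^j_{i-1}}\Big)^{\theta_i}\Big(\frac{w^{j-1}_{i+2}}{w^{j-1}_{i+1}}\Big)^{\eta_i}.
\]
The product of these is $(K_{j-1}K_j)^{-1}$. Now use $K_j^*=K_j^{-1}$.
\end{pf}

\section{Quantized discrete Schlesinger equation}

\begin{thm}\label{thm:lax}
For $1\le j\le n$ and either sign, conjugation by $\cH_j^\pm$ is an automorphism of $\bf K$. There is a matrix $B_j^\pm(z)=D_1\Lambda(z)^{-1}+D_2$, with $D_1,D_2$ diagonal and invertible over $\bf K$, such that $\cB(z)=B_j^\pm(z)\cH_j^\pm$ satisfies
\begin{equation}\cL'(z)\,\cB(z)=\cB(pz)\,\cL(z).\label{qSch}\end{equation}
\end{thm}

Equivalently, $\cL'(z)B(z)=B(pz)\,\cH\cL(z)\cH^{-1}$. This is the quantization of (\ref{classical}).

\medskip
\begin{pf}
We first take the sign $+$. Write
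\[Z^{[s]}_i=q^{-2}\zeta^{s+}_{i+1}y^s_i\xi^s_{i+1}\quad(s\ge j),\qquad\text{so that}\quad Z^{[j]}_i=q^{-1}y^j_i\xi^j_{i+1}.\]
Let $\cL^\flat$ be obtained from $\cL'$ by deleting the factor $L(Y^{j+})$ and inserting $1-{\bf Z}^{[j]}$ just to the right of $L(Y^{j-})$, all with parameters $\sigma_jw$. We reach $\cL^\flat$ from both $\cL$ and $\cL'$.

{\sl Step 1.} In $\cL$, move $Y^{j+}$ to the right by Proposition \ref{prop:ex} until it has passed $Y^{j-}$. Each family passed has the form $y^j_ia_i$, where $a_i$ involves only nodes $<j$. Its ratio with $Y^{j+}_i$ is $qa_i/\xi^j_i$. These ratios are the $\rho^{s\pm}$ and, at the last exchange, $\xi^{j-1}_+/\xi^j$. The whole move is therefore conjugation by $C_jP_j$. (The proof of (\ref{exchange}) for unlike types uses only the difference equation of $\vp$, so it applies to $C_j$.)

By (\ref{Kx}), the family $y^j_ia_i$ has become
\[a_{i+1}(\xi^j_{i+1})^{-1}y^j_i\xi^j_i=K_j\,y^j_ia_{i+1}K_j^{-1},\]
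and also $K_j^{-1}Y^{j+}_iK_j=Z^{[j]}_i$. For $s\ge j$, conjugation by $\sigma_j$ sends $y^s_i,\xi^s_i$ to $(y^s_{i+1})',(\xi^s_{i+1})'$. So conjugation by $O=h_j^+P_j$ gives $\cL^\flat$ with all indices $i$ raised by one:
\begin{equation}O\cL(z)O^{-1}=\Lambda(pz)\cL^\flat(z)\Lambda(z)^{-1}.\label{step1}\end{equation}
The factor $p$ comes from $\xi^n_{N+1}=\xi^n_1/p$ in $W$.

{\sl Step 2.} In this step all families and operators other than $O$ have parameters $\sigma_jw$, and we omit their primes. From (\ref{zeta}), for $s>j$,
\begin{gather}
q^{-1}\zeta^{(s-1)+}_{i+1}Y^{(s-1)+}_i=\zeta^{s+}_iY^{s+}_i,\label{m1}\\
Z^{[s]}_i=\zeta^{s-}_{i+1}Y^{s-}_i,\qquad q^{-1}\zeta^{s-}_iY^{s-}_i=Z^{[s-1]}_i.\label{m2}
\end{gather}
Move $Y^{j+}$ to the left end of the chain. By (\ref{m1}) the successive ratios are $\zeta^{(j+1)+},\dots,\zeta^{n+}$, and the family arrives as $Z_i=q^{-1}\zeta^{n+}_{i+1}Y^{n+}_i$. We have $(\xi^n_i)^{-1}Z_i\xi^n_{i+1}=Z^{[n]}_i$. If $M(z)$ is the product of the other $2n-1$ local matrices, this gives
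\begin{equation}Q_j^+\cL'(z)(Q_j^+)^{-1}=W(1-{\bf Z}(z))M(z)=(1-{\bf Z}^{[n]}(pz))WM(z).\label{step2}\end{equation}

Every member $X$ of the chain satisfies $\xi^n_iX_k=q^{\br ik}X_k\xi^n_i$. Hence we get a chain again by removing $Z$ from the left end and placing $Z^{[n]}=K_n^{-1}ZK_n$ at the right end. Move it to the left through $Y^{n-},\dots,Y^{(j+1)-}$. By (\ref{m2}),
\begin{equation}Q_j^-\,WM(z)(1-{\bf Z}^{[n]}(z))\,(Q_j^-)^{-1}=\cL^\flat(z).\label{step3}\end{equation}
Applying (\ref{step2}), (\ref{step3}) and (\ref{step1}) in this order proves (\ref{qSch}) for
\[\cB(z)=(Q_j^+)^{-1}\big(1-{\bf Z}^{[n]}(z)\big)\Lambda(z)^{-1}(Q_j^-)^{-1}O.\]
Thus $B_j^+(z)=\Lambda(z)^{-1}-\diag\big((Q_j^+)^{-1}Z^{[n]}_iQ_j^+\big)$. The rationality assertions follow from Lemma \ref{lem:rat}, since $K_j$, $C_j$ and $\sigma_j$ normalize $\bf K$.

{\sl Step 3.} Write $\cL=WL$ and $G=\diag(q^{\vt^n_i})$. Lemma \ref{lem:dual} gives $\Gamma^{-1}L(z)^*\Gamma=GL(z)^{-1}G^{-1}$. Put $\widetilde\cB=G^{-1}(\Gamma')^{-1}\cB^*\Gamma G$. Applying $*$ to (\ref{qSch}) gives
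\[(W')^{-1}L'(z)^{-1}\widetilde\cB(z)=\widetilde\cB(z/p)W^{-1}L(z)^{-1}.\]
So $W'\widetilde\cB(z/p)W^{-1}$ satisfies (\ref{qSch}). It has the required form $B_j^-(z)\cH_j^-$, because $*$ and conjugation by $\Gamma$ preserve $\bf K$.
\end{pf}

\noindent{\bf Remark.} The products $t^{s\pm}=Y^{s\pm}_1\cdots Y^{s\pm}_N$ play the role of the inverse zeros and poles. They commute with $P_j$, $Q_j$ and $C_j$. Conjugation by $\cH_j^\pm$ sends $t^{j\pm}$ to $p^{\mp1}(t^{j\pm})'$ and every other $t$ to $t'$. So the $\cH_j^\pm$ are the $2n$ elementary deformations.

\section{The affine Laumon solution}

A {\sl character} is a finite sum $X=\sum n_aa$ of monomials $a$ in the parameters, with $n_a\in\bf Z$. Put $\rk X=\sum n_a$ and $\det X=\prod a^{n_a}$. If $X$ has no constant term, put $E[X]=\prod(1-a)^{n_a}$. Then
\begin{equation}E[X]=(-1)^{\rk X}\det X\cdot E[X^*].\label{flip}\end{equation}
We write $[k]=1+q+\dots+q^{k-1}$.

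A {\sl pattern} $\lambda$ is a family of partitions $\lambda^{(a)}$, $a\in{\bf Z}/N$. For a pattern at a node with parameters $w_i$, put $\lambda_{ia}=\lambda^{(a)}_{i-a+1}$ for integers $a\le i$, and
\[V_i(\lambda)=\sum_{a\le i}w_a[\lambda_{ia}],\qquad\theta_i(\lambda)=\rk V_i(\lambda),\qquad D_i(\lambda)=w_i-(1-q)(V_i-V_{i-1}).\]
Let $\xi_i(\lambda)$ and $K(\lambda)$ be the eigenvalues of $\xi_i$ and $K$ on $x^{\theta(\lambda)}$. Then $D_i(\lambda)$ has rank one and determinant $\xi_i(\lambda)$. For a second pattern $\nu$, with parameters $\tilde w_i$, define
\begin{equation}
\begin{split}
\Ext(\lambda,\nu)&=\sum_{i=1}^N\big(V_i(\lambda)D_i(\nu)^*+q^{-1}w_{i+1}V_i(\nu)^*\big)\\
&=\sum_{i=1}^N\big(V_i(\lambda)/\tilde w_i+q^{-1}D_{i+1}(\lambda)V_i(\nu)^*\big).
\end{split}\label{Ext}
\end{equation}
The two expressions agree on expanding $D$. Put $T_\lambda=\Ext(\lambda,\lambda)$. The {\sl affine Laumon function} of the linear quiver is
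\begin{equation}
\cZ_w=\sum_{\lambda^1,\dots,\lambda^{n-1}}\ \prod_{s=1}^nE[\Ext(\lambda^{s-1},\lambda^s)]\ \prod_{s=1}^{n-1}\frac{(x^s)^{\theta(\lambda^s)}}{E[T_{\lambda^s}]},\label{Z}
\end{equation}
where $\lambda^s$ has parameters $w^s$ and $\lambda^0=\lambda^n=\emptyset$. Define a unitriangular operator on $\mathcal V$ by
\[\Omega_w\,x^m=x^m\cZ_{w(m)},\qquad w(m)^s_i=w^s_iq^{m^s_i-m^s_{i-1}}\quad(m^0=0).\]

\begin{thm}\label{thm:sol}
For $1\le j\le n$ we have
\[\cH_j^\pm=\Omega_{\sigma_jw}\,h_j^\pm\,\Omega_w^{-1},\qquad\text{in particular}\quad\cH_j^\pm\cZ_w=\cZ_{\sigma_jw}.\]
The flows commute: $\cH_k^{\epsilon'}(\sigma_jw)\cH_j^\epsilon(w)=\cH_j^\epsilon(\sigma_kw)\cH_k^{\epsilon'}(w)$ for all $j,k,\epsilon,\epsilon'$.
\end{thm}

For the proof we introduce matrices indexed by patterns. Between consecutive nodes put
\[A(\lambda,\nu)=E[\Ext(\lambda,\nu)-T_\nu].\]
At one node, write $\mu\prec\lambda$ if $\lambda_{i+1,a}\le\mu_{ia}\le\lambda_{ia}$ for all $a\le i$. In that case put $U_i=V_i(\lambda)-V_i(\mu)$ and
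\[T_{\lambda\mu}=\Ext(\lambda,\mu)-(1-q^{-1})\sum_iU_iU_i^*.\]
The two forms of (\ref{Ext}) give
\begin{equation}
\begin{split}
T_{\lambda\mu}-T_\mu&=\sum_i\big(U_iD_i(\mu)^*-(1-q^{-1})U_iU_i^*\big),\\
T_{\lambda\mu}-T_\lambda&=\sum_i\big(-q^{-1}U_i^*D_{i+1}(\lambda)-(1-q^{-1})U_iU_i^*\big).
\end{split}\label{T}
\end{equation}
These characters have no constant term (see the Appendix). By induction on $\lambda$, neither has $T_\lambda$. Let $k=\theta(\lambda)-\theta(\mu)$ and $g_k=\prod_i(-1)^{k_i}q^{-k_i(k_i+1)/2}$. Define
\[
e_k(\mu,\lambda)=g_kE[T_\mu-T_{\lambda\mu}],\qquad
f_k(\lambda,\mu)=g_kE[T_\lambda-T_{\lambda\mu}]\prod_{i=1}^N(-1)^{k_i}\det U_i,
\]
with all other entries zero. Put $e(u)=\sum u^ke_k$ and $f(u)=\sum u^kf_k$. Finally, let $\sigma\nu$ be the pattern with parameters $\tilde w_{i-1}$ and $V_i(\sigma\nu)=V_{i-1}(\nu)$.

\begin{prop}\label{prop:rel}
Let $\lambda,\nu$ be patterns at consecutive nodes, with parameters $w,\tilde w$. Write $\xi=\xi(\lambda)$, $\tilde\xi=\xi(\nu)$ and $C=\vp(w_+/\tilde w)/\vp(\xi_+/\tilde\xi)$. Then
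\begin{align}
(e(u)A)(\lambda,\nu)&=\frac{\vp(u\xi/\tilde\xi)}{\vp(u)}\,\big(A\,e((u\xi/\tilde\xi)_+)\big)(\lambda,\nu),\label{r1}\\
(Af(u))(\lambda,\nu)&=\frac{\vp(u\tilde\xi)}{\vp(u\xi_+/q)}\,(f(u)A)(\lambda,\nu),\label{r2}\\
(A\,e(q))(\lambda,\sigma\nu)&=C\,K(\nu)^{-1}\,\big(f(q/\tilde\xi)A\big)(\lambda,\nu),\label{r3}\\
\big(A\,e(\xi_+/\tilde\xi)\big)(\lambda,\sigma\nu)&=C\,K(\lambda)^{-1}\,\big(f(q/\xi_+)A\big)(\lambda,\nu).\label{r4}
\end{align}
\end{prop}

\begin{pf}
We use the terminology of the Appendix. The character
\[D_i(\lambda)=w_iq^{\lambda_{ii}}+\sum_{a<i}w_a(q^{\lambda_{ia}}-q^{\lambda_{i-1,a}})\]
is interlacing. If $\mu$ is fixed and $\lambda\succ\mu$ varies, the $U_i$ run independently over the addable strips of $D_i(\mu)$. If $\lambda$ is fixed and $\mu\prec\lambda$ varies, they run independently over the removable strips of $D_{i+1}(\lambda)$. By (\ref{Ext}) and (\ref{T}), each matrix product therefore factorizes over $i$. With $D_i=D_i(\lambda)$ and $\tilde D_i=D_i(\nu)$,
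\begin{align*}
(e(u)A)(\lambda,\nu)&=A(\lambda,\nu)\textstyle\prod_i\Psi^+(D_i,\tilde D_i;u_i),\\
(Ae(u))(\lambda,\nu)&=A(\lambda,\nu)\textstyle\prod_i\Psi^-(\tilde D_{i+1},D_{i+1};u_i),\\
(Af(u))(\lambda,\nu)&=A(\lambda,\nu)\textstyle\prod_i\Psi^+(q\tilde D_i,D_{i+1};u_i\xi_{i+1}/q),\\
(f(u)A)(\lambda,\nu)&=A(\lambda,\nu)\textstyle\prod_i\Psi^-(D_{i+1},q\tilde D_i;u_i\tilde\xi_i).
\end{align*}
In the last two lines we applied (\ref{flip}) to $q^{-1}D_{i+1}U_i^*$ and to $U_i\tilde D_i^*$ respectively. This cancels the factor $(-1)^{k_i}\det U_i$ in $f_k$. Now (\ref{r1}) and (\ref{r2}) follow from (\ref{a1}).

For (\ref{r3}) and (\ref{r4}), apply (\ref{a3}) and (\ref{a2}) to the pairs $(D_{i+1},\tilde D_i)$, noting that $D_{i+1}(\sigma\nu)=\tilde D_i$ and $T_{\sigma\nu}=T_\nu$. The prefactors are accounted for by two identities. The first follows from (\ref{Ext}):
\[\Ext(\lambda,\nu)-\Ext(\lambda,\sigma\nu)=\sum_i\frac{D_{i+1}\tilde D_i^*-w_{i+1}/\tilde w_i}{1-q}.\]
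The second is $\prod_i\chi(D_i)=K(\lambda)$, and likewise for $\nu$. Indeed, with $m_i=\theta_i-\theta_{i-1}$,
\[\chi(D_i)=w_i^{m_i}q^{m_i(m_i-1)/2}\det V_{i-1}/\det V_i,\qquad V_0=pV_N.\]
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:sol}}\
Let $X_s$ be the diagonal matrix with entries $(x^s)^{\theta(\lambda)}$. Define row and column vectors at node $s$ by
\[{\bf l}_0=\delta_\emptyset,\quad{\bf l}_s={\bf l}_{s-1}AX_s,\qquad{\bf r}_n=\delta_\emptyset,\quad{\bf r}_s=X_sA\,{\bf r}_{s+1}.\]
Then $\cZ_w={\bf l}_{j-1}A\,{\bf r}_j$. Operators on $\mathcal V$ act on these vectors entrywise.

{\sl Step 1: moving $f$ to the left.} We have ${\bf l}_0f(u)={\bf l}_0$ and $X_sf(u)=f(ux^s)X_s$. By (\ref{r2}) and induction, ${\bf l}_sf(u)=F_s(u)\,{\bf l}_s$, where $F_0=1$ and
\begin{equation}F_s(u)=\Phi^-(ux^s\xi^{s-1}_+/q)\,F_{s-1}(ux^s)\,\Phi^+(ux^s\xi^s).\label{F}\end{equation}
Here we used $(x\xi)^{(k)}=x^k\xi^k$. Unfolding the recursion gives $F_{j-1}(q/\xi^j)=P_j$.

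{\sl Step 2: moving $e$ to the right.} Let $Q_j(u)$ be defined like $Q_j$, but starting from $\zeta^{j+}_{i+1}=u_i$. We claim that $e(u){\bf r}_j=Q_j(u){\bf r}_j$. This is clear for $j=n$. Assume it for $j+1$. Put $\gamma=\xi^j/\xi^{j+1}$, and let $R_l$ be the part of $Q_{j+1}(1)$ of degree $l_+$ in $x^{j+1}$. Expanding (\ref{r1}) gives
\[e(u){\bf r}_j=\Phi^-(ux^j)\sum_{b,l\ge0}c_b\,(ux^j)^{b+l}\gamma^{b+l}R_l\ {\bf r}_j.\]

Let $R$ be any operator in the nodes $>j$ of degree $l_+$ in $x^{j+1}$. Then
\[\gamma^bR=q^{\br lb}R\gamma^b,\qquad\gamma^l(x^j)^b=q^{\br lb}(x^j)^b\gamma^l,\]
so $\gamma^lR$ commutes with $(x^j)^b\gamma^b$. Consequently $\tau(R)=(ux^j)^l\gamma^lR$ defines an algebra homomorphism, and the operator above equals
\[\Phi^-(ux^j)\ \tau(Q_{j+1}(1))\ \Phi^+(ux^j\gamma).\]
Now $\tau(x^{j+1}_i)=\zeta^{(j+1)+}_{i+1}x^{j+1}_i$, and $\tau$ fixes the other generators. By (\ref{zeta}) this product is $Q_j(u)$, which proves the claim.

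{\sl Step 3: the sign $+$.} Multiply (\ref{r3}) by ${\bf l}_{j-1}(\lambda)\,\sigma_j{\bf r}_j(\nu)$ and sum over $\lambda$ and $\nu$. The series $\sigma_j{\bf r}_j(\nu)$ is the entry at $\sigma\nu$ of the vector ${\bf r}_j$ formed with $\sigma_jw$. So Steps 1 and 2 give
\[Q_j'\,\cZ_{\sigma_jw}=h_j^+P_j\,\cZ_w.\]
The operators $P_j,Q_j$ depend on $w$ only through the $\xi^s$. Conjugating them by $x^m$ therefore replaces $w$ by $w(m)$. Also
\[h_j^+(w)(x^m\phi)=(h_j^+(w)x^m)\cdot h_j^+(w(m))\phi\qquad(\phi\in\mathcal V).\]
The identity just proved, taken at $w(m)$, thus gives $\cH_j^+\Omega_wx^m=\Omega_{\sigma_jw}h_j^+x^m$ for all $m$.

{\sl Step 4: the sign $-$.} From (\ref{Ext}),
\[\det\Ext(\lambda,\nu)=\xi(\nu)^{-\theta(\lambda)}(w_+/q)^{\theta(\nu)}\prod_i\frac{\det V_i(\lambda)}{\det V_i(\nu)}.\]
Apply (\ref{flip}) to every factor of (\ref{Z}). The signs and the $\det V_i$ cancel, and we obtain $\cZ_w^*=\Gamma\cZ_w$. For $\phi$ independent of $x^n$ we have $\Gamma_w(x^m\phi)=(\Gamma_wx^m)\,\Gamma_{w(m)}\phi$. Hence $\Omega_w^*=\Gamma\Omega_w\Gamma^{-1}$. The formula for $\cH_j^-$ now follows from Step 3, (\ref{Ham}) and Lemma \ref{lem:dual}.

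{\sl Step 5: commutativity.} It suffices to check it for the $h_j^\pm$. Let $j<k$. The diagonal part of $h_j^\pm$ involves only the nodes $j-1,j$, which $\sigma_k$ does not affect. The diagonal part of $h_k^\pm$ involves only the nodes $k-1,k$, and is invariant when $\sigma_j$ rotates their variables and parameters together. For $j=k$ use $K_j'\sigma_j=\sigma_jK_j$ and $K_{j-1}\sigma_j=\sigma_jK_{j-1}$.\hfill$\square$

\section{The non-stationary $\widehat{\mathfrak{gl}}_N$ equation}

We recall the definitions of \cite[\S1]{A3}. The variables are $x_i$, and the parameters are $q,\kappa$ and $b_i,d_i,\bar d_i$ ($i\in{\bf Z}/N$). Write $\Delta=\br\vt\vt$ and $m_i=\theta_i-\theta_{i-1}$. In its normal ordered form the Hamiltonian is
\[\HN=q^{\Delta/2}\,\mathcal A_L\,\frac1{\vp(dx)\vp(\bar dx)}\,\mathcal A_R\,q^{\Delta/2}\,\mathsf T,\]
where
\[\mathcal A_L^{-1}x^\theta=\frac{x^\theta}{\vp(q^{-m}x)},\qquad\mathcal A_Rx^\theta=\vp(d\bar dq^mx)x^\theta,\qquad\mathsf T:x_i\mapsto\frac{\kappa b_i}{b_{i+1}}x_i.\]
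For partitions $\mu,\nu$, the Nekrasov factor $\mathsf N^{(k)}_{\mu\nu}(u)$ is the product of $t^{-1/2}-t^{1/2}$ over those monomials $t$ of
\begin{equation}
u\sum_{s\ge r\ge1}\Big(\kappa^{s-r}q^{\mu_{s+1}-\nu_r}[\mu_s-\mu_{s+1}]+\kappa^{r-s-1}q^{\mu_r-\nu_s}[\nu_s-\nu_{s+1}]\Big)\label{nek}
\end{equation}
whose displayed exponent of $\kappa$ is $k$ modulo $N$. With $a_{i+1}=q\kappa b_i/d_i$ and $\bar a_i=b_i/\bar d_i$, put
\[
\psi=\sum_\lambda\prod_{i,j=1}^N\frac{\mathsf N^{(j-i)}_{\emptyset\lambda^{(j)}}(a_i/b_j)\,\mathsf N^{(j-i)}_{\lambda^{(i)}\emptyset}(b_i/\bar a_j)}{\mathsf N^{(j-i)}_{\lambda^{(i)}\lambda^{(j)}}(b_i/b_j)}\ \prod_{i=1}^N\left(\sqrt{\frac{b_{i+1}d_i\bar d_i}{q\kappa b_i}}\,x_i\right)^{\theta_i(\lambda)}.
\]
To compare this with our system take $n=2$, $x=x^1$, $K=K_1$ and
\[p=\kappa^N,\qquad w^0_i=\kappa^{-i}a_i,\qquad w^1_i=\kappa^{-i}b_i,\qquad w^2_i=\kappa^{-i}\bar a_i.\]
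Then $K=q^\Delta\mathsf T$. Put $J=q^{\Delta/2}K^{-1}(d/q)^\vt$.

\begin{thm}\label{thm:conj}
For every $N\ge2$ we have $\HN\psi=\psi$. That is, Conjecture 1.6 of \cite{A3} holds. Moreover, on series in $x^1$,
\[J^{-1}\HN J=(\cH_1^+)^{-1}\cH_1^-.\]
\end{thm}

\begin{pf}
Let $v_\mu=\sum_r\kappa^{r-1}[\mu_r]$. The character (\ref{nek}) equals
\[u\big(v_\mu+(q\kappa)^{-1}v_\nu^*-(1-q^{-1})(1-\kappa^{-1})v_\mu v_\nu^*\big).\]
To see this, multiply by $1-q$ and compare the terms linear and bilinear in $1-q^{\mu_r}$ and $1-q^{-\nu_s}$. Sorting by the exponent of $\kappa$ shows that the three products over $i,j$ in $\psi$ are $(\det X)^{-1/2}E[X]$ for $X=\Ext(\emptyset,\lambda)$, $\Ext(\lambda,\emptyset)$ and $T_\lambda$. The first two determinants have product $(\bar d/d)^\theta$, and $\det T_\lambda=q^{-\sum\theta_i}K(\lambda)^{-1}$. Hence $\psi=J\cZ_w$.

Put $\nu=\emptyset$ in (\ref{r3}) and (\ref{r4}). Their left sides coincide, so
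\begin{equation}\big(f(q/w^2)A\big)(\lambda,\emptyset)=K(\lambda)^{-1}\big(f(q/\xi_+(\lambda))A\big)(\lambda,\emptyset).\label{two}\end{equation}
On the right side, in the term containing $f_k(\lambda,\mu)$, formula (\ref{Kx}) gives
\[K(\lambda)^{-1}\xi_+(\lambda)^{-k}=K(\mu)^{-1}\xi(\mu)^{-k}.\]
Define $R(v)x^\theta=x^\theta\vp(vdq^mx)/\vp(vx)$, where $v$ may depend on $\theta$. Then (\ref{F}) says $F_1(u)=R(uw^1/d)$. Multiplying (\ref{two}) by ${\bf l}_1(\lambda)$ and summing over $\lambda$, we obtain
\begin{equation}R(q\bar d/d)\,\cZ_w=R(q^{1-m}/d)\,K^{-1}\cZ_w.\label{RR}\end{equation}
Apply $(d/q)^\vt$ to both sides. We have
\[R(\bar d)=\vp(\bar dx)^{-1}\mathcal A_R,\qquad R(q^{-m})=\vp(dx)\mathcal A_L^{-1},\qquad(d/q)^\vt\cZ_w=q^{\Delta/2}\mathsf T\psi.\]
The result is
\[\vp(\bar dx)^{-1}\mathcal A_Rq^{\Delta/2}\mathsf T\psi=\vp(dx)\mathcal A_L^{-1}q^{-\Delta/2}\psi,\]
which is $\HN\psi=\psi$.

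The same computation shows $J^{-1}\HN J=K\,R(q^{1-m}/d)^{-1}R(q\bar d/d)$. Since $dq^m=q\xi^1/w^0_+$ and $q\bar d/d=w^0_+/w^2$, both operators $R$ depend on $w^1$ only through $\xi^1$. As in Step 3 above, (\ref{RR}) therefore gives $J^{-1}\HN J=\Omega_wK\Omega_w^{-1}$. By Theorem \ref{thm:sol} and $K_0=1$, this equals $(\cH_1^+)^{-1}\cH_1^-$.
\end{pf}

Composing two instances of (\ref{qSch}) now gives a Lax form for $\HN$. For $N=2$ this Hamiltonian is gauge equivalent to that of $\widehat{qP_{VI}}$, by \cite{A1} and \cite[Appendix A]{A3}. Thus the equation treated in \cite{H2} is one flow of the case $N=n=2$.

\medskip\noindent{\bf Remark.} All solutions here are formal series with generic parameters. We have not studied their convergence, and we do not construct the quantum connection matrix considered formally in \cite{H2}.

\section{Appendix. Kajihara's transformation and its limit}

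For $x=(x_1,\dots,x_r)$, $y=(y_1,\dots,y_s)$ and $b=(b_1,\dots,b_{r+s})$ put
\[
F(x|y|b;u)=\sum_{k\in{\bf Z}_{\ge0}^r}u^{|k|}\prod_{i<j}\frac{x_iq^{k_i}-x_jq^{k_j}}{x_i-x_j}\prod_i\frac{\prod_j(x_i/b_j)_{k_i}}{\prod_j(qx_i/x_j)_{k_i}\prod_j(x_i/y_j)_{k_i}}.
\]

\noindent{\bf Theorem} (\cite[Theorem 1.1]{Ka}, with the parameters renamed). {\sl With $\gamma=\prod x_i\prod y_i/\prod b_i$,}
\[F(x|y|b;u)=\frac{\vp(\gamma u)}{\vp(u)}F(y^{-1}|x^{-1}|b^{-1};\gamma u).\]

We call a character {\sl interlacing} if it has the form
\[D=a_0+\sum_{j=1}^ra_j(1-q^{m_j}),\qquad m_j\ge0,\]
where no ratio of two of the $a_j$ is a power of $q$. Its {\sl addable strips} are the characters $U=\sum_{j\ge0}a_j[k_j]$, and its {\sl removable strips} are the $U=\sum_{j\ge1}a_jq^{m_j-k_j}[k_j]$. Here $k_0\ge0$, and $0\le k_j\le m_j$ for $j\ge1$. Let $\tilde D$ be a second interlacing character, in independent parameters. With $k=\rk U$ and $g_k=(-1)^kq^{-k(k+1)/2}$, define sums over the strips of $D$ by
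\begin{align*}
\Psi^+(D,\tilde D;u)&=\sum_{U\ \rm addable}\frac{g_ku^k}{E[U(D-\tilde D)^*-(1-q^{-1})UU^*]},\\
\Psi^-(D,\tilde D;u)&=\sum_{U\ \rm removable}\frac{g_ku^k}{E[q^{-1}U^*(\tilde D-D)-(1-q^{-1})UU^*]}.
\end{align*}
The pure powers of $q$ in these characters come from $[k_j](q^{-k_j}-q^{-m_j})$ and $[k_0]q^{-k_0}$, so there is no constant term. Both series are unchanged when $D$ and $\tilde D$ are rescaled together. Put
\[\chi(D)=\det\frac{D-\det D}{1-q}.\]

\begin{lem}
Let $\gamma=\det D/\det\tilde D$ and $X=(D\tilde D^*-\gamma)/(1-q)$. Then
\begin{align}
\Psi^+(D,\tilde D;u)&=\frac{\vp(\gamma u)}{\vp(u)}\Psi^-(\tilde D,D;\gamma u),\label{a1}\\
\Psi^-(\tilde D,D;\gamma)&=\chi(D)^{-1}E[X]\,\Psi^-(D,q\tilde D;q/\gamma),\label{a2}\\
\Psi^-(\tilde D,D;q)&=\chi(\tilde D)^{-1}E[X]\,\Psi^-(D,q\tilde D;q).\label{a3}
\end{align}
\end{lem}

\begin{pf}
We may treat the $a_j$ and $\tilde a_j$ as independent variables. We use Milne's product identity
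\[\prod_{i<j}\frac{x_iq^{k_i}-x_jq^{k_j}}{x_i-x_j}\prod_{i,j}\frac{(q^{-k_j}x_i/x_j)_{k_i}}{(qx_i/x_j)_{k_i}}=g_{|k|},\]
in which each index $i$ contributes $g_{k_i}$ and each pair $i<j$ contributes $q^{-k_ik_j}$. Take $x=(a_j)_{j\ge0}$ and $y=(\tilde a_jq^{\tilde m_j})_{j\ge1}$, and let $b$ consist of the $a_jq^{m_j}$ ($j\ge1$) and the $\tilde a_j$ ($j\ge0$). Then $\Psi^+(D,\tilde D;u)=F(x|y|b;u)$. For a removable strip $U$ of $\tilde D$ we have $q^{-1}U^*=\sum y_j^{-1}[k_j]$. So in the same way $\Psi^-(\tilde D,D;u)=F(y^{-1}|x^{-1}|b^{-1};u)$. Thus (\ref{a1}) is Kajihara's theorem.

Identity (\ref{a2}) is rational, so we may take generic complex parameters with $|q|<1$. We let $k\to\infty$ in the coefficient of $u^k$ in (\ref{a1}). Since $\Psi^-$ is a polynomial in $u$, the right side tends to
\begin{equation}\frac{\vp(\gamma)}{\vp(q)}\Psi^-(\tilde D,D;\gamma).\label{lim}\end{equation}

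On the left put $M=\sum_{j\ge1}a_j[m_j]$ and $m=\rk M$, so that $\det D=a_0q^{-m}$. For $k\ge m$, the addable strips of rank $k$ are
\[U=a_0[k_0]+M-R,\qquad k_0=k-m+l,\]
where $R$ runs over the removable strips and $l=\rk R$. With $t=a_0q^{k_0}$ we have $D-(1-q)U=t+(1-q)R$. The character in the denominator is therefore
\[U/t-(a_0[k_0]+M)\tilde D^*+q^{-1}tR^*+\big(R\tilde D^*-q^{-1}DR^*-(1-q^{-1})RR^*\big).\]
As $k\to\infty$ we have $t\to0$, and we treat the four terms in turn. By (\ref{flip}) and $E[tU^*]\to\vp(q)$,
\[
\frac{g_k}{E[U/t]}\longrightarrow\frac{a_0^{m-l}q^{-(m-l)(m-l+1)/2}\det R}{\vp(q)\det M}=\frac{g_l\,(-q/\det D)^l\det R}{\vp(q)\,\chi(D)}.
\]
Here we used $\chi(D)=a_0^{-m}q^{m(m+1)/2}\det M$. The second term contributes $E[(a_0[k_0]+M)\tilde D^*]\to\vp(\gamma)E[X]$, and the contribution of the third tends to $1$. In the fourth, (\ref{flip}) gives
\[E[R\tilde D^*]=(-\det\tilde D)^{-l}\det R\cdot E[R^*\tilde D].\]
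Summing over $R$, the left side tends to
\[\frac{\vp(\gamma)}{\vp(q)}\chi(D)^{-1}E[X]\,\Psi^-(D,q\tilde D;q/\gamma).\]
Comparison with (\ref{lim}) proves (\ref{a2}).

Finally apply $*$ to (\ref{a2}). In $\Psi^-(\tilde D,D;u)$, the character in a term of degree $k$ has rank $0$ and determinant $\gamma^kq^{-k^2}$. By (\ref{flip}), $*$ multiplies the coefficient of $u^k$ by $(q\gamma)^k$. Hence $\Psi^-(\tilde D,D;\gamma)^*=\Psi^-(\tilde D,D;q)$, and likewise $\Psi^-(D,q\tilde D;q/\gamma)^*=\Psi^-(D,q\tilde D;q)$. Moreover
\[X=\frac{D-\det D}{1-q}\,\tilde D^*-q^{-1}\det D\,\Big(\frac{\tilde D-\det\tilde D}{1-q}\Big)^*\]
has rank $0$ and determinant $\chi(D)\chi(\tilde D)$. So $(\chi(D)^{-1}E[X])^*=\chi(\tilde D)^{-1}E[X]$, which gives (\ref{a3}).
\end{pf}

\end{document}
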